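\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hp}{\mathsf{p}}
\newcommand{\hq}{\mathsf{q}}
\newcommand{\hf}{\mathsf{h}}
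\newcommand{\defi}[1]{\emph{\bfseries #1}}

\begin{document}

\begin{abstract}
We prove a limit law for the singularities of Hilbert schemes of projective space. In Staal's tree of Hilbert schemes, the probability that a given singularity type appears converges to a positive limit as the height grows. The probabilities of being reduced, normal, or flat over $\ZZ$ also converge. The main ingredient is a uniformity theorem in the spirit of Stillman's conjecture. If the Gotzmann expression has a bounded number of constant terms, then the irreducible components have finitely many stable birational types and multiplicities, and the singularities of bounded codimension form a bounded family. The bounds do not depend on the dimension of the ambient space, or on the dimension or degree of the subschemes.
\end{abstract}

\title{The Singularities of a Random Hilbert Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
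\maketitle

\section{Introduction}

Two facts about Hilbert schemes of projective space pull in opposite directions. Vakil \cite{Vak} proved that every singularity type of finite type over $\ZZ$ appears on one of them. Staal \cite{Sta} arranged them in binary trees and proved that at least half of those at each height are smooth. He asked what one should expect of a random Hilbert scheme. The ambient dimension and the dimension and degree of the subschemes all grow with the height, so one might expect the singular half to become ever wilder. We show instead that it has a limiting distribution, in which every pathology has positive probability and complicated pathologies are rare.

The Hilbert polynomial of a subscheme has a unique Gotzmann expression $\hp(t)=\sum_{j=1}^r\binom{t+b_j-j+1}{b_j}$, with $b_1\ge\dots\ge b_r\ge0$. Let $a_i$ be the number of $b_j$ equal to $i$. We call $a_0$ the \defi{defect} of $\hilb^{\hp}(\PP^n)$. Its \defi{height} is $r+b_1-1$. For each $\kappa\ge1$, there are $2^k$ Hilbert schemes of height $k$ with $n-\deg\hp=\kappa$, and they form the $k$th level of Staal's tree $\mathscr H_\kappa$.

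A \defi{stabilization} is an open immersion $W\to\mathbb A^N_X$ followed by the projection to $X$. Points $x\in X$ and $x'\in X'$ are \defi{stably isomorphic}, written $x\approx x'$, if they are the images of a single point under stabilizations $W\to X$ and $W\to X'$. Such points have the same singularity type in Vakil's sense. If both are generic points, then the two irreducible components are stably birational and have the same multiplicity. Our first result is the limit law.

\begin{theorem}\label{thm:limit}
Fix $\kappa\ge1$, and let $\mathbf H_k$ be a uniformly random Hilbert scheme over $\ZZ$ of height $k$ in $\mathscr H_\kappa$. The following hold as $k\to\infty$.
\begin{enumerate}
\item For every singularity type of finite type over $\ZZ$, the probability that it appears on $\mathbf H_k$ converges to a positive limit.
\item The set of stable isomorphism classes of the generic points of $\mathbf H_k$ converges in distribution to a random \emph{finite} set.
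\item The probabilities that $\mathbf H_k$ is reduced, that it is normal, and that it is flat over $\ZZ$ converge. The limits lie in $[\frac12,1)$ and do not depend on $\kappa$.
\end{enumerate}
\end{theorem}

Earlier work on this geography treats the mildest Hilbert schemes. Gotzmann \cite{Got89} and Staal \cite{Sta} studied defect zero. Skjelnes--Smith \cite{SS} described that case by residual flags and classified all smooth Hilbert schemes, and their classification was extended to Quot schemes in \cite{SSS,Ram26}. Ramkumar \cite{Ram23} determined the singularities when there are two Borel-fixed points. No comparable description can be expected in general, because Hilbert schemes of points already satisfy Murphy's law up to retraction \cite{Jel}. Our second result applies to all Hilbert schemes. By the codimension of a point we mean the dimension of its local ring.

\begin{theorem}\label{thm:uniform}
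For all $m,\gamma\in\NN$, there is a scheme $B$ of finite type over $\ZZ$ with the following property. Let $\kk$ be $\ZZ$ or a field, let $n$ be arbitrary, and let $\hp$ have defect at most $m$. Then every point of codimension at most $\gamma$ on $\hilb^{\hp}(\PP^n_\kk)$ is stably isomorphic to a point of $B_\kk$.

In particular, the irreducible components of all these Hilbert schemes over $\kk$ have finitely many stable birational types, multiplicities, and generic characteristics. Each of these Hilbert schemes has at most $(n+1)^C$ components, where $C$ depends only on $m$.
\end{theorem}

The defect of $\mathbf H_k$ exceeds $m$ with probability at most $2^{-m}$. So, for example, the limiting probability of a component lying in characteristic $p$ is positive for each prime $p$, and tends to zero as $p\to\infty$. The essential point of Theorem~\ref{thm:uniform} is its independence of $n$, as in the theorem of Ananyan--Hochster \cite{AH}. On computational evidence, Skjelnes--Smith \cite{SS} suggested that the defect governs the size of the incidence graph of components. The last assertion is one form of this. Its dependence on $n$ cannot be removed, by Example~\ref{eg:many}. We do not make $B$ or $C$ explicit, and we do not evaluate the limits in Theorem~\ref{thm:limit}.

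The proofs start from the following description.

\begin{theorem}\label{thm:structure}
With finitely many exceptions, each Hilbert scheme of defect $m$ is isomorphic to a relative Quot scheme of the universal ideal over a Hilbert scheme of defect zero. Up to twist, the Hilbert polynomial of the quotients lies in a finite set depending only on $m$.
\end{theorem}

For quotients of finite length, this Quot scheme is Ramkumar's residual Quot scheme, which he embeds in the Hilbert scheme \cite[Theorem~D]{Ram26}. Chen--Nollet \cite{CN} study the case of plane curves with a few added points.

Section~\ref{sec:quot} proves Theorem~\ref{thm:structure}. In Section~\ref{sec:model}, we express the Quot scheme through a long chain of commuting operators on a bounded sheaf, and give three ways to simplify the chain. Section~\ref{sec:codim} shows that these simplifications can fail only in large codimension, which gives Theorem~\ref{thm:uniform}. The limit law is proved in Section~\ref{sec:random}.

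\subsection*{Conventions}
The base ring $\kk$ is $\ZZ$ or a field. Stabilizations are closed under composition and base change, so $\approx$ is an equivalence relation. They are flat, so they do not increase codimension. If $x\approx x'$, then $x\approx x''$ for a generization $x''$ of $x'$ with $\codim x''\le\codim x$: replace the point of $W$ by the generic point of its fibre over $x$. We use this without comment, along with its analogue for singularity types. A \defi{local stabilization} is a morphism that is a stabilization Zariski locally on the source.

\section{Residual Ideals and Quot Schemes}\label{sec:quot}

In \ref{ss:residual} we recall the Hilbert schemes of defect zero in the form that we need. In \ref{ss:compare} we compare an arbitrary Hilbert scheme with Quot schemes over them.

\subsection{Residual Ideals}\label{ss:residual}

For $c=(c_0,\dots,c_{n-1})\in\NN^n$, let $H(c)$ be the Hilbert scheme of $\PP^n$ with $a_j=c_{n-1-j}$ for all $j$. The zero sequence corresponds to the empty subscheme. For $-1\le s\le n-1$, let $c|s$ be obtained by changing the entries after $c_s$ to zero, and put $H_s=H(c|s)$.

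Let $S$ be the homogeneous coordinate ring of $\PP^n$ over a $\kk$-algebra. A \defi{frame} of type $c|s$ consists of a basis $\ell_0,\dots,\ell_n$ of $S_1$ and forms $f_i\in S_{c_i}$, for $0\le i\le s$. We require that $f_i$ be nonzero modulo $\ell_0,\dots,\ell_{i-1}$ in every fibre, and that $f_i=1$ if $c_i=0$. The frame defines the \defi{residual ideal}
\[
J_s=\langle g_0,\dots,g_s\rangle,\qquad g_i=f_0\cdots f_i\,\ell_i\quad(i<s),\qquad g_s=f_0\cdots f_s .
\]
We put $J_{-1}=S$. These ideals appear in \cite{Got89,RS,SS}. The lexicographic ideal is the case $f_i=\ell_i^{c_i}$.

Write $F_{ij}=f_{i+1}\cdots f_j$. Cancelling $f_0$, reducing modulo $\ell_0$, and repeating shows that $\langle g_0,\dots,g_{j-1}\rangle:g_j=\langle\ell_0,\dots,\ell_{j-1}\rangle$. Hence the syzygies of $J_s$ are generated by
\begin{equation}\label{eq:syz}
\ell_ig_j=\ell_jF_{ij}g_i\quad(i<j<s),\qquad \ell_ig_s=F_{is}g_i\quad(i<s).
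\end{equation}
In the same way,
\begin{equation}\label{eq:layer}
J_{s-1}/J_s\cong\bigl(S/\langle\ell_0,\dots,\ell_{s-1},f_s\rangle\bigr)(-c_0-\dots-c_{s-1}).
\end{equation}
So $S/J_s$ is flat over the base and has the Hilbert function of the saturated lexicographic ideal in $H_s$. Its fibres have depth at least $n-s$, and the subschemes they define have no associated points of dimension less than $n-1-s$.

The next lemma is a quantitative form of the argument for \cite[Theorem~5.3]{Sta}.

\begin{lemma}\label{lem:hf}
Let $Z$ be a point of $H(c)$ over an infinite field, and let $Z_j$ be its section by $j$ general hyperplanes. Let $\hf_j$ be the Hilbert function of $Z_j$, let $\lambda_j$ be that of the corresponding saturated lexicographic ideal, and put $\delta_j=\sum_t(\hf_j(t)-\lambda_j(t))$. Then $\hf_j\ge\lambda_j$, $\delta_1\le a_0$, and $\delta_j\ge2\delta_{j+1}$. If $a_0=0$, then $\delta_0=0$.
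\end{lemma}

\begin{proof}
Put $u_j=\hf_j-\lambda_j$, which is nonnegative by \cite[Lemma~5.1]{Sta}. Let $r=\sum_{i>j}a_i$. By Gotzmann's regularity theorem \cite{Got78}, we have $u_{j+1}(t)=0$ for $t\ge r-1$. The first difference of $\hf_j$ is at least $\hf_{j+1}$. That of $\lambda_j$ is $\lambda_{j+1}+\chi$, where $\chi$ is the indicator function of $[r,r+a_j-1]$. Thus
\[
u_j(t)-u_j(t-1)\ge u_{j+1}(t)-\chi(t).
\]
Summing over all $t$ gives $\delta_{j+1}\le a_j$. Partial sums show that $u_j(r-2)$ and $u_j(r-1)$ are both at least $\delta_{j+1}$. If $a_0=0$, then $u_0$ is nondecreasing and eventually zero.
\end{proof}

\begin{lemma}\label{lem:frames} $\;$
\begin{enumerate}
\item Over a field, a saturated ideal with the Hilbert function of the lexicographic ideal in $H_s$ is residual of type $c|s$.
\item If $s\le n-2$, then the morphism from the scheme of frames of type $c|s$ to $H_s$ is a surjective local stabilization. The same holds for the frames in which each $f_i$ is a polynomial in $\ell_i,\dots,\ell_n$.
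\end{enumerate}
\end{lemma}

\begin{proof} $\;$
\begin{enumerate}
\item The greatest common divisor $f_0$ of the ideal has degree $c_0$. After division by $f_0$, the Hilbert function shows that the ideal contains a linear form $\ell_0$. Pass to $S/\langle\ell_0\rangle$ and use induction.
\item By Lemma~\ref{lem:hf} and (i), every point of $H_s$ is residual. By \cite[Theorem~1.4]{Fog}, a family $J$ in $H_s$ factors locally on the base as $f_0J^{(1)}$, where $f_0$ is unique up to a unit and $J^{(1)}$ is a flat family of type $(0,c_1,\dots,c_s)$. We have $H^1(J^{(1)}(1))=0$ on fibres. So the linear forms in $J^{(1)}$ make up a nonzero subbundle that commutes with base change, and $\ell_0$ is a nowhere zero section of it. Continue in the hyperplane $\ell_0=0$. Finally, complete $\ell_0,\dots,\ell_{s-1}$ to a basis and lift each $f_i$ to $S$. Every choice is a point of a fibrewise nonempty open subset of an affine space bundle. For the second assertion, omit the choice of lifts.\qedhere
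\end{enumerate}
\end{proof}

\subsection{The Comparison Morphism}\label{ss:compare}

For $s\le n-2$, let $Y_s$ parametrize pairs of ideal sheaves $I\subseteq J$, with $I$ in $H(c)$ and $J$ in $H_s$. It is a relative Quot scheme of the universal ideal over $H_s$. Put $e=n-1-s$. Over an Artinian base, $J/I$ has dimension less than $e$, while $\cO/J$ has no associated points of dimension less than $e$. So $I$ determines $J$, and the proper morphism $Y_s\to H(c)$ is a closed immersion. Note that $Y_{-1}=H(c)$.

\begin{proposition}\label{prop:open}
Let $0\le s\le n-2$ and $x\in Y_s$. Then $Y_s$ and $H(c)$ coincide as schemes near $x$ if either
\begin{enumerate}
\item $s\le n-3$ and $x\in Y_{s+1}$, or
\item $c_s\ge2c_{s+1}+2$.
\end{enumerate}
In case (ii), we have $Y_s=H(c)$.
\end{proposition}

\begin{proof}
The last assertion follows from the first, because $H(c)$ is connected \cite{Har} and $Y_s$ contains the lexicographic point. By induction on $s$ and case (i), we know that $Y_{s-1}=H(c)$ near $x$. So we may assume $c_s>0$.

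Let $\Lambda$ be an Artinian local ring with algebraically closed residue field, and let $I_\Lambda$ be a $\Lambda$-point of $H(c)$ centred at $x$. We must show that it lies in $Y_s$. By induction on length, we may assume this over $\Lambda'=\Lambda/\langle\epsilon\rangle$, where $\epsilon$ is a nonzero socle element. Let $I_{\Lambda'}\subseteq J_{\Lambda'}$ be the resulting pair, with closed fibre $I\subseteq J$, and put $Q=J/I$. We also have $I_\Lambda\subseteq J'_\Lambda$ for a unique $J'_\Lambda$ in $H_{s-1}$.

Choose a frame for $J$. In case (i), obtain it from a frame for the ideal $J_{s+1}\supseteq I$. By Lemma~\ref{lem:frames}(ii), it lifts to a frame for $J_{\Lambda'}$. After omitting $f_s$, this lifts in turn to a frame for $J'_\Lambda$. Lifting $f_s$ arbitrarily gives a lift $J_\Lambda\subseteq J'_\Lambda$ of $J_{\Lambda'}$. The map $I_\Lambda\to J'_\Lambda/J_\Lambda$ equals $\epsilon\varphi$ for a homomorphism
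\[
\varphi\colon I\longrightarrow J'/J\cong\cO_X(-D),\qquad D=c_0+\dots+c_{s-1}.
\]
Here $X$ is the hypersurface $f_s=0$ in $\Pi=V(\ell_0,\dots,\ell_{s-1})\cong\PP^{e+1}$. The lifts of $J_{\Lambda'}$ form a torsor under $\Hom(J,\cO/J)$, so it suffices to extend $\varphi$ to $J$. The sections $\sigma_i=\varphi(g_i)$ are defined on the dense open subset $X\setminus\supp Q$. As $X$ has no embedded points, it suffices to extend each $\sigma_i$ to $X$. As $X$ is Cohen--Macaulay, we may ignore subsets of codimension two in $X$.

Suppose first that $i<s$. In case (i), we have $g_i\in J_{s+1}$, and $J_{s+1}/I$ has dimension at most $e-2$. So $\sigma_i$ extends. In case (ii), the multiplicity of $Q$ in dimension $e-1$ is $c_{s+1}$. A variety of degree $b$ is cut out set-theoretically by forms of degree $b$. Taking products of powers of such forms, we find coprime forms $q_1,q_2$ on $\Pi$, of degree at most $c_{s+1}$, with lifts that annihilate $Q$ at all codimension one points of $X$. Then $q_l\sigma_i$ extends to $X$, and is the restriction of a form $u_l$ on $\Pi$. We have $\deg u_l\le c_{s+1}+1$, because $\deg g_i\le D+1$. The form $q_2u_1-q_1u_2$ is divisible by $f_s$ and has degree less than $c_s$, so it is zero. Hence $u_l=q_lu$ for a form $u$, and $u$ extends $\sigma_i$.

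It remains to treat $\sigma_s$. In \eqref{eq:syz}, the coefficients of $g_s$ vanish on $X$. So $g_i\mapsto\sigma_i$, for $i<s$, and $g_s\mapsto0$ define a homomorphism $J\to J'/J$. After changing $J_\Lambda$ by it and lifting the frame again, we may assume that $\sigma_i=0$ for $i<s$. Off $\supp Q$, the flat sheaf $G=(J'_\Lambda/I_\Lambda)(D)$ is then the structure sheaf of the divisor $f_s+\epsilon\sigma_s=0$ in $\Pi_\Lambda$.

Let $\pi$ be a linear projection onto $\Pi_\Lambda$ whose centre misses $\supp Q$. The sheaf $\pi_*G$ is a $\Lambda$-flat torsion sheaf, so it has an associated Cartier divisor on $\Pi_\Lambda$ \cite{KM}. This divisor agrees with $f_s+\epsilon\sigma_s=0$ off $\pi(\supp Q)$, which has codimension at least two in $\Pi$. It is therefore effective, and is defined by a form $f_s+\epsilon u$. The form $u$ extends $\sigma_s$.
\end{proof}

Define the \defi{cut} of $c$ to be the least $e$ with $1\le e\le n-1$ such that $a_e\ge2a_{e-1}+2$ or $e=a_0+3$. The \defi{tail} of $c$ is then $(a_{e-1},\dots,a_0)$. Minimality gives $a_j+1\le2^j(a_0+1)$ for $j<e$, so each defect has finitely many tails. Likewise, only finitely many $c$ of each defect have no cut, and they satisfy $n\le a_0+3$.

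\begin{theorem}\label{thm:cut}
If $c$ has cut $e$ and $s=n-1-e$, then $Y_s=H(c)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:open}(ii), we may assume $e=a_0+3$. By Proposition~\ref{prop:open}(i), it suffices to show that every geometric point $Z$ of $H(c)$ lies in $Y_{s+1}$.

Put $j=a_0+1$. Lemma~\ref{lem:hf} gives $\delta_j\le2^{-a_0}a_0<1$, so $Z_j$ is residual by Lemma~\ref{lem:frames}(i). Obtain $W$ from $Z$ by removing the primary components of dimension at most $j$. The torsion filtration of a sheaf is compatible with general hyperplane sections \cite[\S1.1]{HL}. So the sections $W_0,\dots,W_j$ have no closed associated points, and $W_j$ is $Z_j$ with its zero-dimensional components removed. By \eqref{eq:layer}, $W_j$ is residual of type $(c_0,\dots,c_{s+1},0)$, and $H^1(I_{W_j}(t))=0$ for all $t$.

Suppose this vanishing holds for $W_{i+1}$. Then $H^1(I_{W_i}(t-1))\to H^1(I_{W_i}(t))$ is surjective for all $t$. These groups vanish for $t\ll0$, hence for all $t$. So the Hilbert function of $W_{i+1}$ is the first difference of that of $W_i$. By descending induction, $W$ has the Hilbert function of a residual ideal of type $c|(s+1)$.
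\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Theorem~\ref{thm:cut}. The Hilbert polynomial of $(J/I)(c_0+\dots+c_s)$ is the one whose Gotzmann expression has multiplicities $a_0,\dots,a_{e-1}$.
\end{proof}

\section{Chains of Operators and Their Reductions}\label{sec:model}

This section replaces $Y_s$ by an explicit model and gives three ways to simplify the model. Fix $e\ge1$ and the entries $(c_{s+1},\dots,c_{n-1})=(a_{e-1},\dots,a_0)$. The integer $s$ and the entries $c_0,\dots,c_s$ remain arbitrary. The constants below depend only on the fixed data.

Put $P=\PP^{e+1}$, with coordinates $y=y_0,y_1,\dots,y_{e+1}$. Give $\PP^n$ the coordinates $x_0,\dots,x_{s-1}$, $y_0,\dots,y_{e+1}$. Let $\hq$ be the polynomial with multiplicities $a_0,\dots,a_{e-1}$, and let $\rho$ be their sum. Let $\cQ$ parametrize $\rho$-regular sheaves $E$ on $P$ with Hilbert polynomial $\hq$ on which $y$ is a nonzerodivisor, together with a basis of $H^0(E(\rho))$. This is an open subscheme of a Quot scheme defined over $\ZZ$. Choose $\mu\ge1$ that bounds $h^0(E(1))$ and $\dim\Hom(E,E(1))$ on $\cQ$. It also bounds $h^0(E(t))$ for all $t\le1$.

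Put $d_s=0$, and $d_i=1-(c_{i+1}+\dots+c_s)$ for $i<s$. The \defi{model} $M(c)$ parametrizes the following data:
\begin{enumerate}
\item a point $E$ of $\cQ$ and commuting maps $\xi_0,\dots,\xi_{s-1}\colon E\to E(1)$;
\item forms $f_i\in S_{c_i}$, for $1\le i\le s$, with $f_i=1$ if $c_i=0$; and
\item sections $v_i\in H^0(E(d_i))$, for $0\le i\le s$, such that
\end{enumerate}
\begin{equation}\label{eq:rel}
\xi_iv_j=\xi_jF_{ij}v_i\qquad(0\le i<j\le s).
\end{equation}
Here $\xi_s=1$, and forms act on $E$ through $x_i\mapsto\xi_i$. The model is affine and of finite type over $\cQ$, by \cite[7.7.6, 7.7.8]{EGA}. The pair $(E,\xi)$ amounts to a sheaf on $\PP^n$ whose support misses $V(y_0,\dots,y_{e+1})$. Let $M^\circ(c)$ be the open subset where the $v_i$ generate that sheaf and each $f_i$ is nonzero modulo $x_0,\dots,x_{i-1}$. Let $M^\flat(c)\subseteq M(c)$ be the closed subscheme where no $f_i$ involves $x_0,\dots,x_{i-1}$.

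\begin{lemma}\label{lem:model}
The schemes $Y_s$, $M^\circ(c)$, and $M^\circ(c)\cap M^\flat(c)$ have the same points up to stable isomorphism. Moreover, $Y_s$ has at most as many irreducible components as $M(c)$.
\end{lemma}

\begin{proof}
Over $Y_s$, choose a frame for $J$ and use $\ell_0,\dots,\ell_n$ as coordinates. Require that $Q=J/I$ be supported off $V(y_0,\dots,y_{e+1})$ and that $y$ be a nonzerodivisor on $Q$. These open conditions hold for a general frame. Let $E$ be the pushforward of $Q(c_0+\dots+c_s)$ to $P$. It is $\rho$-regular, by Gotzmann's theorem for $I$ and $J$. Choose a basis of $H^0(E(\rho))$.

By Lemma~\ref{lem:frames}(ii), the scheme of these choices maps to $Y_s$ by a surjective local stabilization. By \eqref{eq:syz}, it is the product of $M^\circ(c)$, $\mathrm{GL}_{n+1}$, and the space of forms $f_0$. The restricted frames of Lemma~\ref{lem:frames}(ii) give $M^\circ(c)\cap M^\flat(c)$ instead.
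\end{proof}

\begin{lemma}\label{lem:far}
There are an integer $\tau\ge1$ and a coherent sheaf $\cN$ on $\cQ$ such that $H^0(E_T(t))=\Hom(\cN_T,\cO_T)$, for all $t\le-\tau$ and all $\cQ$-schemes $T$. These identifications are functorial in $T$, and multiplication by $y$ corresponds to the identity. Over a field, these sections are the sections of the largest finite length subsheaf of $E$.
\end{lemma}

\begin{proof}
Let $\pi\colon P\times\cQ\to\cQ$ be the projection. The functor is represented by the zeroth cohomology of the dual of $R\pi_*E(t)$. By relative duality and Serre vanishing, this is $\pi_*(\mathcal G(-t))$ for $t\ll0$, where $\mathcal G=\mathcal Ext^{e+1}(E,\omega_\pi)$. As $E$ has projective dimension at most $e+1$, the sheaf $\mathcal G$ commutes with base change. On each fibre, it is dual to the largest finite length subsheaf of $E$. In particular, its support misses $y=0$.
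\end{proof}

On $M(c)$, each form $f$ thus gives an endomorphism $f/y^{\deg f}$ of $\cN$. Call an index $j$ \defi{far} if $d_j<-\tau$. The far indices form an initial segment. A far index $j\ge1$ is \defi{good} at $x\in M(c)$ if $f_j/y^{c_j}$ is invertible on the fibre of $\cN$ at $x$, and \defi{bad} otherwise. By Nakayama's lemma, if $j$ is good at $x$, then $f_j/y^{c_j}$ is an automorphism of $\cN$ near $x$.

A \defi{run} is a maximal interval $R\subseteq\{0,\dots,s-1\}$ on which $d_i$ is constant. Thus $c_j=0$ for every $j\in R$ except possibly the first. Put $w_j=(\xi_j,v_j)$ and $l=\max R$. At a point $x$, let $U_R$ be the span of the $w_j$ with $j\in R$. Let $U_R^\perp$ be the space of pairs $(\xi,v)\in\Hom(E,E(1))\oplus H^0(E(d_l))$ such that $\xi$ commutes with every $\xi_i$ and
\begin{equation}\label{eq:perp}
\xi_iv=\xi F_{il}v_i\quad(i\le l),\qquad \xi v_j=\xi_jF_{lj}v\quad(j>l).
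\end{equation}
We have $U_R\subseteq U_R^\perp$ and $\dim U_R^\perp\le2\mu$. Call $R$ \defi{saturated} at $x$ if $U_R=U_R^\perp$.

\begin{lemma}\label{lem:reduce}
Let $x\in M(c)$. In each of the following cases, a neighbourhood of $x$ maps to $M(c')$ by a stabilization.
\begin{enumerate}
\item The sequence $c'$ is obtained by setting $c_j=0$ for all $j$ that are good at $x$.
\item The run $R$ is saturated at $x$, the $w_i$ with $i\in R_0\subseteq R$ form a basis of $U_R$, and $c'$ is obtained by deleting a set $R_1\subseteq R\setminus R_0$ that does not contain $\min R$.
\item We have $c_j>\beta:=\max(\tau+2,n\mu)$ for some $1\le j\le s$, and $c'$ is obtained by setting $c_j=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof} $\;$
\begin{enumerate}
\item Let $G$ be the set of good indices, and work where they all remain good. Put $v_i'=\bigl(\prod_{j\in G,\,j>i}f_j\bigr)v_i$. The relation \eqref{eq:rel} for $(i,l)$ in $M(c')$ is the original one multiplied by $\prod_{j\in G,\,j>l}f_j$. All these multiplications take place in degrees at most $-\tau$, so they are bijective after any base change. Our open set is therefore open in the product of $M(c')$ with the space of forms $f_j$, for $j\in G$.

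\item Near $x$, consider the solutions of the linear conditions defining $U_R^\perp$, with coefficients in a quasi-coherent module $\mathcal F$. By \cite[7.7.6, 7.7.8]{EGA}, they form $\Hom(\mathcal U,\mathcal F)$ for a coherent sheaf $\mathcal U$. Each $w_j$ with $j\in R$ is a solution. The $w_i$ with $i\in R_0$ give a map $\mathcal U\to\cO^{R_0}$, which is bijective on the fibre at $x$ because $R$ is saturated. Its target is free, so it is an isomorphism near $x$. Hence, near $x$, we have $w_j=\sum_{i\in R_0}\lambda_{ji}w_i$ for $j\in R_1$, with unique functions $\lambda_{ji}$.

Forget these $w_j$, and substitute $x_j\mapsto\sum_i\lambda_{ji}x_i$ in the forms. This gives a point of $M(c')$. Conversely, start from a point of $M(c')$ at which the $w_i$ with $i\in R_0$ are independent. The $\lambda_{ji}$ may be chosen freely, since \eqref{eq:rel} then follows by linearity. The coefficients of the monomials involving the new variables $x_j-\sum_i\lambda_{ji}x_i$ are also free, since these variables act as zero.

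\item Let $z_1,\dots,z_n$ be the affine coordinates on $y\ne0$. They act on $\cN$, which is locally generated by $\mu$ elements. By Cayley--Hamilton, the scheme of pairs $(E,\xi)$ has a finite open cover on which each $z_i$ satisfies a monic polynomial $\chi_i$ of degree $\mu$. The products $\prod_i\chi_i(z_i)^{\alpha_i}z_i^{\alpha_i'}$, with $\alpha_i'<\mu$, form a basis of the polynomial ring that is compatible with degree. Those of degree greater than $\beta$ act as zero on $\cN$.

Define $f_j'$ by discarding these basis elements from $f_j/y^{c_j}$ and homogenizing to degree $\beta$. Put $v_i'=y^{c_j-\beta}v_i$ for $i<j$. All indices $i<j$ are far for both $c$ and $c'$. So Lemma~\ref{lem:far} shows that the relations correspond, and the discarded coefficients are free.\qedhere
\end{enumerate}
\end{proof}

Part (ii) is an elementary scheme-theoretic relative of the shift theorem for $\mathrm{GL}$-varieties in \cite{BDES}.

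\section{Points of Bounded Codimension}\label{sec:codim}

We now show that a point of small codimension has few bad indices, and that its long runs are saturated. Both proofs use the following consequence of the dimension inequality for local homomorphisms. Suppose that $(V,0)\to(M,x)$ is a morphism of pointed noetherian schemes, and that some closed subset containing $x$ has preimage $\{0\}$ near $0$. Then
\begin{equation}\label{eq:dim}
\dim\cO_{V,0}\le\codim x .
\end{equation}

\begin{proposition}\label{prop:bad}
At most $\codim x+\mu^2(\mu+1)$ indices are bad at a point $x\in M(c)$.
\end{proposition}

\begin{proof}
Work over an algebraic closure $K$ of the residue field of $x$. For $i<l<s$ and $\lambda\in K$, replacing $(\xi_l,v_l)$ by $(\xi_l+\lambda\xi_i,\ v_l+\lambda F_{il}v_i)$ preserves \eqref{eq:rel}. We change variables in the forms so that they define the same operators as before. This gives an automorphism of $M(c)_K$ that preserves badness. Using these automorphisms, we arrange that at most $\mu+1$ of $\xi_0,\dots,\xi_s$ are nonzero.

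Let $E_0$ be the space of sections described in Lemma~\ref{lem:far}. It has dimension at most $\mu$, and it contains $v_i$ for each far $i$. Decompose it into the joint generalized eigenspaces $E_p$ of the affine coordinates. Each $f_j$ is either invertible or nilpotent on $E_p$. For each $p$ and each $l$ with $\xi_l\ne0$, mark the $\mu$ largest far indices $j\le l$ for which $f_j$ is nilpotent on $E_p$, or all of them if there are fewer. At most $\mu^2(\mu+1)$ indices are marked. Let $\Sigma$ be the set of unmarked bad indices.

Over the local ring of $\mathbb A^\Sigma_K$ at the origin, put $f_j(t)=f_j+t_jy^{c_j}$ for $j\in\Sigma$. Let $\theta_j$ act on $E_p$ as $f_j/f_j(t)$ if $f_j$ is invertible there, and as the identity otherwise. Put
\[
\Theta_i=\prod_{j\in\Sigma,\ j>i}\theta_j,\qquad v_i(t)=\Theta_iv_i,
\]
and keep the other data fixed. The product is empty unless $i$ is far. To verify \eqref{eq:rel}, it suffices to show, for far $i$ and $l>i$, that
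\[
\xi_lF_{il}(t)v_i(t)=\Theta_l\,\xi_lF_{il}v_i .
\]
We may assume $\xi_l\ne0$ and work in one $E_p$. If every $f_j$ with $j\in\Sigma\cap(i,l]$ is invertible on $E_p$, then the equality holds by construction. Otherwise, $(i,l]$ contains $\mu$ marked indices whose forms are nilpotent on $E_p$. These forms are unchanged, and their product is zero on $E_p$, so both sides vanish.

Near the origin, the index $j\in\Sigma$ is bad only where $t_j=0$. So \eqref{eq:dim} gives $|\Sigma|\le\codim x$.
\end{proof}

\begin{proposition}\label{prop:runs}
Suppose that at most $\nu$ of $c_1,\dots,c_s$ are nonzero. Then every run of length greater than $\codim x+\nu\mu^2+2\mu$ is saturated at $x\in M(c)$.
\end{proposition}

\begin{proof}
Let $K$ be the residue field of $x$, and suppose that $w\in U_R^\perp\setminus U_R$. Let $R_0\subseteq R$ index a basis of $U_R$. For $j\in R\setminus R_0$, replace $w_j$ by $w_j+t_jw$. The new maps $\xi_j(t)$ still commute.

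Let $V\subseteq\mathbb A_K^{R\setminus R_0}$ be the subscheme on which each $f_i$ induces the same map $H^0(E(1-c_i))\to H^0(E(1))$ as it does at the origin. It is defined by at most $\nu\mu^2$ equations. Since $y$ is a nonzerodivisor, the maps in lower degrees are also unchanged on $V$. These include all the maps used in \eqref{eq:rel}. So \eqref{eq:rel} holds on $V$: the terms linear in $t$ cancel by \eqref{eq:perp}, and the quadratic terms are the same on both sides.

The closed condition $\dim U_R\le|R_0|$ holds on $V$ only at the origin. Hence \eqref{eq:dim} gives $|R|-2\mu-\nu\mu^2\le\codim x$.
\end{proof}

Given $\gamma$, put
\[
\nu=\gamma+\mu^2(\mu+1)+\tau+2,\qquad L=\gamma+\nu\mu^2+2\mu+1 .
\]
At most $\tau+2$ indices $j\le s$ with $c_j>0$ fail to be far. So the two propositions have the following consequence.
\begin{equation}\tag{$\star$}\label{star}
\parbox{.85\textwidth}{If $\codim x\le\gamma$, then Lemma~\ref{lem:reduce}(i) takes $x$ to a point $x'\in M(c')$ where $c'$ has at most $\nu+1$ runs, and every run of length at least $L$ is saturated at $x'$.}
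\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Include in $B$ the finitely many Hilbert schemes of defect at most $m$ that have no cut. For the others, Theorem~\ref{thm:cut} and Lemma~\ref{lem:model} let us fix the tail and consider a point $x\in M(c)$ of codimension at most $\gamma$.

First apply \eqref{star}. Next use Proposition~\ref{prop:runs} and Lemma~\ref{lem:reduce}(ii) to shorten each run of length greater than $L$, in turn, to $R_0\cup\{\min R\}$. Now $s\le(\nu+1)L$, so $n$ is bounded. Finally, Lemma~\ref{lem:reduce}(iii) bounds $c_1,\dots,c_s$. The model does not depend on $c_0$, so we have reached one of finitely many models, each defined over $\ZZ$. Add these to $B$. For $\gamma=0$, it follows that every generic point is stably isomorphic to one of the finitely many generic points of $B_\kk$.

To count components, take $\gamma=0$ and record the choices made in this procedure. They are the set of bad indices, the sets $R_0$, and members of boundedly many fixed finite open covers. The sets have bounded size and number, so there are at most $(n+1)^{C'}$ records, for a constant $C'$. A stabilization has irreducible fibres, so it is injective on generic points. Hence a generic point of $M(c)$ is determined by its record and its image in $B_\kk$.
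\end{proof}

Although the components have finitely many types, their number is unbounded. The next example uses embedded points that cannot be detached; compare \cite{CN}.

\begin{example}\label{eg:many}
Work over $\mathbb C$, with $c=(0,1,\dots,1,10,4)$. The cut is $1$, so $H(c)$ parametrizes length $4$ quotients $J\to Q$. For general $J$, the scheme $V(J)$ has as its components a plane curve and linear spaces $X_j$ of dimension $j$, for $2\le j\le n-2$. The quotients supported off $V(J)$ form an irreducible family of dimension $4n$ \cite{CEVV}.

At a general point of $X_j$, the quotients of $J/J^2\cong\cO_{X_j}^{\,n-j}$ with Hilbert function $(2,2)$ depend on $4(n-j-2)+2(2j-2)=4n-12$ parameters. Moving the point adds $j$ more. So for $j\ge12$, this family lies on a component whose general $Q$ meets $X_j$ and no other component of $V(J)$. Thus $H(c)$ has defect $4$ and at least $n-13$ components.
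\end{example}

\section{The Singularities of a Random Hilbert Scheme}\label{sec:random}

To pass to the limit in the tree, we need to know which singularities survive when the sequence $c$ is lengthened. The next proposition treats insertions in the middle, and the two lemmas after it treat the addition of a prefix. Throughout this section, $\kk=\ZZ$.

\begin{proposition}\label{prop:insert}
Given the tail and $\gamma$, there is an integer $L'$ with the following property. Suppose that $c$ has at least $2L'$ far indices, and that $x\in M^\circ(c)$ has codimension at most $\gamma$. Then there are two positions in $c$, one among the first $L'$ indices and one among the last $L'$ far indices, such that $M^\circ(\tilde c)$ has a point stably isomorphic to $x$ whenever $\tilde c$ is obtained by inserting arbitrary finite sequences at these positions.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bad}, we can choose $L'$ so that any $L'$ consecutive far indices include $L$ consecutive good ones. Choose each position between two indices of such an interval.

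Define $\tilde x$ as follows. For each new index $j$, put $\xi_j=0$, $v_j=0$, and $f_j=y^{\tilde c_j}$. Keep the old operators and forms. Divide each old $v_i$ by the new forms of later index, which is possible by Lemma~\ref{lem:far}. Then $\tilde x\in M^\circ(\tilde c)$, and the new indices are good.

Apply Lemma~\ref{lem:reduce}(i) to $x$ and $\tilde x$, obtaining $x'$ and $\tilde x'$. The point $\tilde x'$ arises from $x'$ by inserting pairs $w_j=0$ into runs of length at least $L$. These runs are saturated at $x'$, by \eqref{star}. Zero pairs change neither $U_R$ nor $U_R^\perp$, for any run $R$. So Lemma~\ref{lem:reduce}(ii) deletes the new indices, and $\tilde x\approx\tilde x'\approx x'\approx x$.
\end{proof}

\begin{lemma}\label{lem:positive}
For every singularity type of finite type over $\ZZ$, there is a finite sequence such that the type appears on $H(c)$ whenever $c$ ends with that sequence.
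\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{Vak}, the type appears at a smooth curve $X\subseteq\PP^r$ on some $H(c')$. We may assume $r\ge3$, since otherwise the type is smooth over $\ZZ$ and appears at a line in $\PP^3$. Then $c'_0=0$. Let $c$ end with $(2c_1'+2,c_1',\dots,c_{r-1}')$, and put $s=n-r$. Proposition~\ref{prop:open}(ii) gives $H(c)=Y_s$. In the corresponding model, $P=\PP^r$ and $\hq$ is the Hilbert polynomial of $X$.

Consider the open subset of $M^\circ(c)$ where $H^0(E(-1))=0$ and $v_s\colon\cO_P\to E$ is surjective. For $i<s$, we have $d_i\le-1$, so $v_i=0$ on this subset. Then \eqref{eq:rel} gives $\xi_iv_s=0$, so $\xi_i=0$. What remains is the quotient $v_s$, a basis of $H^0(E(\rho))$, and the forms. Hence this subset maps to $H(c')$ by a local stabilization, and its image contains a general translate of $X$. Now apply Lemma~\ref{lem:model}.
\end{proof}

\begin{lemma}\label{lem:retract}
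Suppose that $c$ has a cut, and that $c^+$ ends with $c$. If $H(c^+)$ is reduced, normal, or flat over $\ZZ$, then so is $H(c)$.
\end{lemma}

\begin{proof}
The two sequences have the same cut. Forgetting the new data gives a morphism $M^\flat(c^+)\to M^\flat(c)$, because the remaining forms do not involve the new variables. It has a section: take the new $\xi_i$ and $v_i$ to be zero, and the new forms to be powers of $y$. This section carries $M^\circ$ into $M^\circ$. So each local ring of $M^\circ(c)\cap M^\flat(c)$ is a retract of a local ring of $M^\circ(c^+)\cap M^\flat(c^+)$. The three properties pass to retracts and are invariant under stable isomorphism. Theorem~\ref{thm:cut} and Lemma~\ref{lem:model} finish the proof.
\end{proof}

We recall the random model from \cite[\S2]{Sta}. A vertex of $\mathscr H_\kappa$ has the form $H(c)$, where $c=(0,\dots,0,a_d,\dots,a_0)$ has $\kappa-1$ leading zeros and $a_d\ge1$. It corresponds to the word
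\[
A^{a_0}\,\Phi\,A^{a_1}\,\Phi\cdots\Phi\,A^{a_d-1},
\]
whose length is the height. So $\mathbf H_k$ is given by the first $k$ letters of an infinite word whose letters are independent and uniform in $\{A,\Phi\}$.

\begin{theorem}\label{thm:converge}
Let $\gamma\in\NN$, and let $\mathcal C$ be a class of pointed schemes that is closed under stable isomorphism. The probability that $\mathbf H_k$ has a point of codimension at most $\gamma$ in $\mathcal C$ converges as $k\to\infty$.
\end{theorem}

\begin{proof}
Read $c$ from the right until the cut has been found and $L'$ far indices have been read. Here $L'$ is given by Proposition~\ref{prop:insert} for the tail of $c$. Call the segment that has been read $\omega$, and let $\alpha$ be the initial segment of length $L'$. With probability tending to $1$, these \defi{ends} exist and are disjoint. Their distribution converges to a probability measure on a countable set, because the two ends of the word are asymptotically independent random words. It therefore suffices to show that, conditionally on the ends $(\alpha,\omega)$, the probability in question tends to $0$ or to $1$.

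Suppose that some sequence $(\alpha,\eta,\omega)$ with these ends has a point as required. By Theorem~\ref{thm:cut}, Lemma~\ref{lem:model}, and Proposition~\ref{prop:insert}, we can split $\alpha=(\alpha_1,\alpha_2)$ and $\omega=(\omega_1,\omega_2)$ so that every sequence
\[
(\alpha_1,\ \zeta,\ \alpha_2,\ \eta,\ \omega_1,\ \zeta',\ \omega_2)
\]
has such a point. A sequence $(\alpha,\eta',\omega)$ has this form as soon as $\eta'$ contains the fixed block $(\alpha_2,\eta,\omega_1)$. This happens with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}] $\;$
\begin{enumerate}
\item Let $\gamma$ be the codimension of a point representing the singularity type. If the type appears on a scheme, then it appears at a point of codimension at most $\gamma$. So Theorem~\ref{thm:converge} gives convergence. Lemma~\ref{lem:positive} gives positivity, because every prescribed ending has positive limiting probability.

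\item Take $\gamma=0$ and condition on the ends. They determine the defect, so Theorem~\ref{thm:uniform} leaves only finitely many possible classes of generic points. By the proof of Theorem~\ref{thm:converge}, each class occurs with conditional probability tending to $0$ or to $1$. So, with conditional probability tending to $1$, the set of classes equals a fixed finite set that depends only on the ends.

\item Fix one of the three properties. Write the infinite word as $A^{a_0}\Phi A^{a_1}\Phi\cdots$. Let $\mathcal B$ be the event that $H(a_{n-1},\dots,a_0)$ lacks the property for some $n\ge a_0+4$. This event does not involve $\kappa$. On $\mathcal B$, Lemma~\ref{lem:retract} shows that $\mathbf H_k$ lacks the property for all large $k$.

Conversely, suppose that $\mathbf H_k$ lacks the property and that its ambient dimension $n$ is at least $a_0+4$. If the next $\kappa+1$ letters are $A\Phi^\kappa$, then $\mathbf H_k=H(a_{n-1},\dots,a_0)$, and $\mathcal B$ occurs. So the conditional probability of $\mathcal B$, given the first $k$ letters, is at least $2^{-\kappa-1}$. By L\'evy's zero--one law, almost surely off $\mathcal B$ this happens for only finitely many $k$.

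Thus the probability that $\mathbf H_k$ has the property tends to $1-\Pr(\mathcal B)$. This is at least $\frac12$, because Hilbert schemes of defect zero are smooth over $\ZZ$ by Lemma~\ref{lem:frames}(ii). It is less than $1$ by (i).\qedhere
\end{enumerate}
\end{proof}

\end{document}
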